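\documentclass{article}
\usepackage[top=2.54cm, bottom=2.54cm, left=3.17cm, right=3.17cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Colorful Helly-type results for discrete boxes:\\ A sharp bound for $2d-1$ colors\\ and a dimension-free bound for $d+1$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halman's theorem is a Helly-type result for the traces of axis-parallel boxes on a finite set $P\subset\mathbb R^d$. In its quantitative colorful form, we are given $k$ families of boxes such that any $k$ boxes, one from each family, share at least $n$ points of $P$. We look for a small subset of $P$ that has at least $n$ points in every box of one of the families. For $k=2d-1$ and $d\geq 2$, Gangopadhyay, Polyanskii, and Rao found such a subset of size at most $2n+\lfloor (n-1)/(d\cdot 2^{d-1})\rfloor$ and asked whether $2n$ points suffice.

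We prove that they do, which is best possible. We then treat the whole range of $k$. Our main result is that $Cn$ points suffice for every $k\geq d+1$, where $C$ is an absolute constant, independent of the dimension. No bound exists for $k\leq d$, and $C$ cannot be taken equal to $2$.
\end{abstract}

{\bf Keywords:} colorful Helly's theorem, axis-parallel boxes, stable matchings

\section{Introduction}

The classical theorem of Helly~\cite{Hel} says that finitely many convex sets in $\mathbb R^d$ have a common point as soon as every $d+1$ or fewer of them do. Its colorful version is due to Lov\'asz; see~\cite{Bar}. By a \textit{transversal} for families $\mathcal F_1,\dots,\mathcal F_k$ we mean a choice of one member from each family. Lov\'asz proved that if every transversal for $d+1$ families of convex sets in $\mathbb R^d$ has a common point, then so does one of the families. Throughout the paper, the given families are finite and non-empty.

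\smallskip

In 2008, Halman~\cite{Hal} found an analogue of Helly's theorem in which the common points must come from a prescribed finite set $P$. A \textit{box} in $\mathbb R^d$ is a product of $d$ closed segments. The \textit{trace} of a family $\mathcal B$ on $P$ is $\mathcal B|_P=\{B\cap P: B\in\mathcal B\}$. A family is \textit{$n$-intersecting} if its members have at least $n$ common points.

\begin{theorem}[Halman theorem; Theorem 2.10 in \cite{Hal}]
Let $P\subset\mathbb R^d$ be finite. If every $2d$ or fewer members of a family of boxes share a point of $P$, then all its members share a point of $P$.
\end{theorem}

Edwards and Sober\'on~\cite{ES} proved a quantitative colorful version of this result. We say that families $\mathcal B_1,\dots,\mathcal B_k$ of boxes have the \textit{colorful $n$-property on $P$} if the trace on $P$ of each of their transversals is $n$-intersecting.

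\begin{theorem}[$2d$ colors; Theorem 1.2 in \cite{ES}]\label{thm:ES}
If $2d$ families of boxes in $\mathbb R^d$ have the colorful $n$-property on a finite set $P$, then the trace of one of them is $n$-intersecting.
\end{theorem}

Gangopadhyay, Polyanskii, and Rao~\cite{GPR} studied what survives with fewer colors. Following them, we write $\tau_n'(\mathcal F)$ for the least size of a set having at least $n$ elements in each member of $\mathcal F$. Let $h(k,d,n)$ be the least number, possibly infinite, with the following property: whenever families $\mathcal B_1,\dots,\mathcal B_k$ of boxes in $\mathbb R^d$ have the colorful $n$-property on a finite set $P$, there is $j\in[k]$ with $\tau_n'(\mathcal B_j|_P)\leq h(k,d,n)$. This function is non-increasing in $k$, and Theorem~\ref{thm:ES} says that $h(2d,d,n)=n$.

\begin{theorem}[$2d-1$ colors; Theorem 4 and Claim 10 in \cite{GPR}]\label{thm:GPR}
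For $n\geq 1$ and $d\geq 2$,
\[
2n\leq h(2d-1,d,n)\leq 2n+\Big\lfloor\frac{n-1}{d\cdot 2^{d-1}}\Big\rfloor .
\]
\end{theorem}

They asked whether the lower bound is the truth~\cite[Problem 17]{GPR}, and they suggested looking for upper bounds when $d+1\leq k\leq 2d-2$. The closest results in that range pierce only a part of one family. For $d+1$ large families, Edwards and Sober\'on~\cite[Theorem 4.4]{ES} found many boxes of one color with a common point of $P$. Frankl and Jung~\cite[Theorem 2.5]{FJ} showed that, for $d+1$ large families of equal size, the intersection of some transversal lies in a $2^{-d(2d+1)-1}$ fraction of the boxes of one color. For recent work on pairwise intersecting traces in the plane, see Rao~\cite{Rao}.

The goal of this paper is to answer the question of Gangopadhyay, Polyanskii, and Rao, and to determine $h(k,d,n)$ up to an absolute constant factor for all $k$, $d$, and $n$.

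\medskip

Our first result closes the gap in Theorem~\ref{thm:GPR}.

\begin{theorem}[sharp Halman theorem for $2d-1$ colors]\label{thm:sharp}
For $n\geq 1$ and $d\geq 2$, we have $h(2d-1,d,n)=2n$.
\end{theorem}

Our main result shows that one can drop almost half of the colors and lose only a factor that does not depend on the dimension.

\begin{theorem}[dimension-free Halman theorem for $d+1$ colors]\label{thm:main}
There is an absolute constant $C$ such that for all $n,d\geq 1$ and $d+1\leq k\leq 2d$,
\[
h(k,d,n)\leq \min\{C,\;4d-2k+1\}\cdot n .
\]
\end{theorem}

An example with slabs shows that $d$ colors are not enough. Thus, for $d\geq 2$,
\[
\begin{array}{ll}
h(k,d,n)=n & \text{if } k\geq 2d,\\
h(k,d,n)=2n & \text{if } k=2d-1,\\
2n\leq h(k,d,n)\leq Cn\qquad & \text{if } d+1\leq k\leq 2d-2,\\
h(k,d,n)=\infty & \text{if } k\leq d.
\end{array}
\]
It is natural to hope that the answer is $2n$ in the third line as well. We disprove this by showing that $h(k,d,1)\geq 3$ for $k\leq (5d-3)/4$. We do not determine the exact value in the third line. Our constant is very large (the proof gives $C<10^{1400}$), so in moderate dimensions the factor $4d-2k+1$ is the useful one.

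We derive Theorem~\ref{thm:main} from a statement that involves no point set and no intersection hypothesis. Its case $k=2d$ is due to Frankl and Jung~\cite[Theorem 1.3]{FJ}.

\begin{theorem}[colorful covering theorem]\label{thm:cover}
There is an absolute constant $C$ such that the following holds. Let $\mathcal B_1,\dots,\mathcal B_k$ be families of boxes in $\mathbb R^d$, where $d+1\leq k\leq 2d$. Then there are $j\in[k]$ and at most $\min\{C,\,4d-2k+1\}$ transversals such that every box of $\mathcal B_j$ contains the intersection of one of these transversals.
\end{theorem}

Theorem~\ref{thm:main} follows by picking $n$ points of $P$ in each of these intersections.

\smallskip

Finally, for a single family we obtain the bound $2n$ under a much weaker hypothesis than in~\cite[Theorem 11]{GPR}, where subfamilies of size $2d-1$ are used.

\begin{theorem}[Halman theorem for subfamilies of size $5d/3$]\label{thm:mono}
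Let $P\subset\mathbb R^d$ be finite and let $\mathcal B$ be a family of boxes. If every $\lceil 5d/3\rceil$ or fewer boxes of $\mathcal B$ share at least $n$ points of $P$, then $\tau_n'(\mathcal B|_P)\leq 2n$.
\end{theorem}

Section~\ref{sec:colorful} is devoted to the colorful results. After fixing notation, we prove Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp} and Theorem~\ref{thm:cover} in Section~\ref{sec:cover}, and we give the examples in Section~\ref{sec:lower}. Theorem~\ref{thm:mono} is proved in Section~\ref{sec:mono}. Section~\ref{sec:discussion} lists what remains open.

\section{Quantitative colorful Halman theorems}\label{sec:colorful}

\subsection{Notation and Lemma~\ref{lem:greedy}}

Let $\pi_i$ be the projection onto the $i$th axis. Members of different families are regarded as different boxes, even if they coincide as sets. With each axis $i$ we associate two \textit{directions}, each of which orders the boxes linearly. In the first, a box is higher if the left endpoint of its $\pi_i$-projection is larger. In the second, a box is higher if the right endpoint is smaller. Ties are broken arbitrarily.

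Most of our arguments use only these orders. So let $F$ be the disjoint union of non-empty finite sets $F_1,\dots,F_k$, and let $E$ be a finite set of directions, each $e\in E$ carrying a linear order $<_e$ on $F$. We write $X>_eY$ if every element of $X$ is above every element of $Y$ in this order, and we identify elements with singletons.

A \textit{selection} is a subset of $F$ with at most one element in each $F_j$. A set $Y\subseteq F$ \textit{covers $b\in F$ in direction $e$} if $y\geq_e b$ for some $y\in Y$. It \textit{covers} $b$ if it does so in every direction. For $X\subseteq F$, let $w(X)$ be the least number of selections such that each element of $X$ is covered by one of them. The function $w$ is monotone and subadditive, and $w(X)=0$ only for $X=\emptyset$.

For boxes, $F_j=\mathcal B_j$ and $|E|=2d$. If $Y$ covers a box $B$, then $\bigcap Y\subseteq B$, and every selection extends to a transversal. Hence Theorem~\ref{thm:cover} follows from the corresponding upper bound on $\min_j w(F_j)$.

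We will often use the following greedy step, which appears in~\cite{FJ} and~\cite{GPR}.

\begin{lemma}\label{lem:greedy}
For any $U\subseteq E$, there is a selection $Y$ of size $\min\{|U|,k\}$ that covers, in all directions of $U$, every element of every set $F_j$ disjoint from $Y$.
\end{lemma}

\begin{proof}
Go through the directions $e\in U$ in any order. Each time, add to $Y$ the $e$-highest element in the union of those sets $F_j$ that $Y$ does not yet meet, as long as such sets remain.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

By Theorem~\ref{thm:GPR}, only the upper bound is needed. Suppose that $2d-1$ families have the colorful $n$-property on $P$, and that $\tau_n'>2n$ for each of their traces.

Apply Lemma~\ref{lem:greedy} to the $2d-4$ directions of the axes $3,\dots,d$. Let $\mathcal B_1,\mathcal B_2,\mathcal B_3$ be the three families missed by the resulting selection $Y$, and let $P'$ be the set of points of $P$ lying in all boxes of $Y$. Whether a point of $P'$ lies in a box of these three families depends only on its first two coordinates. The three families have the colorful $n$-property on $P'$.

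For $i\in[2]$ and $j\in[3]$, let $\ell_{i,j}$ be the largest left endpoint and $r_{i,j}$ the smallest right endpoint of the segments in $\pi_i(\mathcal B_j)$. We say that $\mathcal B_j$ is \textit{split} in axis $i$ if $r_{i,j}<\ell_{i,j}$. Since boxes of different colors intersect, in this case
\begin{equation}\label{eq:split}
\ell_{i,j'}\leq r_{i,j}<\ell_{i,j}\leq r_{i,j'}\qquad\text{for } j'\neq j.
\end{equation}
In particular, at most one family is split in each axis. The next claim is a variant of~\cite[Lemma 7]{GPR}. In it, the open segment $(r_{1,j},\ell_{1,j})$ is empty if $\mathcal B_j$ is not split in axis $1$.

\begin{claim}\label{cl:strip}
Let $Z$ be a set of points $p\in P'$ with $\ell_{2,j}\leq\pi_2(p)\leq r_{2,j}$ and $\pi_1(p)\notin(r_{1,j},\ell_{1,j})$. If every box of $\mathcal B_j$ contains at least $n$ points of $Z$, then $\tau_n'(\mathcal B_j|_P)\leq 2n$. The same holds with the two axes exchanged.
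\end{claim}

\begin{proof}
Put $Z^-=\{p\in Z:\pi_1(p)\leq r_{1,j}\}$ and $Z^+=Z\setminus Z^-$. Then $\pi_1\geq\ell_{1,j}$ on $Z^+$. Choose the $n$ points of $Z^-$ with the largest first coordinate and the $n$ points of $Z^+$ with the smallest first coordinate, taking all points of a set if it has fewer than $n$. If a box of $\mathcal B_j$ contains an unchosen point of $Z^-$ or $Z^+$, then it contains the $n$ chosen points of the same set. Otherwise, all its points in $Z$ are chosen.
\end{proof}

Apply the greedy procedure of Lemma~\ref{lem:greedy} to the three families and the two directions of axis $2$, taken in either order. It picks two boxes $B',B''$ and leaves a family $\mathcal B_j$ with
\[
\emptyset\neq\pi_2(B'\cap B'')\subseteq[\ell_{2,j},r_{2,j}].
\]
So $\mathcal B_j$ is not split in axis $2$. It is split in axis $1$, as otherwise Claim~\ref{cl:strip} applies to $Z=P'\cap B'\cap B''$. Thus $j$ is the same for both orders, and we may assume that $j=1$. By symmetry, some family is split in axis $2$, and we may assume that it is $\mathcal B_2$.

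By~\eqref{eq:split}, in both orders the first box is picked from $\mathcal B_2$. Hence in both orders the second box is picked from $\mathcal B_3$. Together with~\eqref{eq:split}, this gives
\[
\ell_{2,1}\leq\ell_{2,3}\leq r_{2,2}<\ell_{2,2}\leq r_{2,3}\leq r_{2,1}.
\]
Let $Z_0=\{p\in P':\ell_{2,3}\leq \pi_2(p)\leq r_{2,3}\}$ and let $B\in\mathcal B_1$. Intersecting $B$ with the extremal boxes of $\mathcal B_2$ and $\mathcal B_3$, we find in $B$ at least $n$ points of $P'$ with second coordinate in $[\ell_{2,3},r_{2,2}]$, and at least $n$ more with second coordinate in $[\ell_{2,2},r_{2,3}]$. So $B$ contains at least $2n$ points of $Z_0$.

By~\eqref{eq:split}, the points $p\in Z_0$ with $\pi_1(p)\in(r_{1,1},\ell_{1,1})$ lie in all boxes of $\mathcal B_3$. There are fewer than $n$ of them, since $\tau_n'(\mathcal B_3|_P)>n$. Deleting them from $Z_0$, we obtain a set $Z$ to which Claim~\ref{cl:strip} applies with $j=1$. This contradiction proves the theorem. \qed

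\subsection{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

\subsubsection{The bound $4d-2k+1$}

Frankl and Jung~\cite{FJ} observed that if the sets $F_j$ are separated from each other in fewer than $2k$ orders, then one of them is highest in at most one order, and so it is covered by a single selection. We use the same count. However, we measure subsets by $w$ rather than by cardinality, and we separate them only as far as needed.

\begin{lemma}\label{lem:linear}
If $|E|=2k-1$, then $w(F_j)\leq |E|$ for some $j$.
\end{lemma}

\begin{proof}
Suppose that $w(F_j)>|E|$ for all $j$. We handle the directions one at a time. We keep non-empty sets $H_j\subseteq F_j$, initially $H_j=F_j$, and a partition of the handled directions into sets $O_j$ of size at most $2$. An index $j$ is \textit{active} while $|O_j|\leq 1$. After $t$ steps the following will hold.
\begin{itemize}
\item[(a)] If $e\in O_j$, then $H_j>_eH_i$ for every active $i\neq j$.
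\item[(b)] $w(H_j)\geq |E|+1-t$ if $O_j=\emptyset$, and $w(H_j)\geq 2$ if $|O_j|=1$.
\end{itemize}
Let $t<|E|$ and let $e$ be the next direction. Some index is active, and $w(H_j)\geq 2$ for all active $j$. Consider all pairs $(j,X)$ with $j$ active, $X\subseteq H_j$, and $w(X)\geq 2-|O_j|$. Choose one for which the $e$-lowest element $x$ of $X$ is as high as possible. Replace $H_j$ by $X$ and add $e$ to $O_j$. For every other active $i$, delete from $H_i$ the elements above $x$. By the choice of $x$, the deleted set has $w\leq 1-|O_i|$. So (a) and (b) are preserved.

At the end, $\sum_j|O_j|$ is odd, so $O_j=\{e\}$ for some $j$ and $e$. Take the $e$-highest element of $H_j$ and any element of each other $H_i$. By (a), this selection covers all of $H_j$, which contradicts (b).
\end{proof}

For boxes, apply Lemma~\ref{lem:greedy} to any $2k-2d-1$ directions. There remain $2d-k+1$ families and $4d-2k+1=2(2d-k+1)-1$ directions. Apply Lemma~\ref{lem:linear} to them, and add the greedy selection to each of the resulting selections. This proves the bound $4d-2k+1$.

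\subsubsection{The absolute bound: reduction to Lemma~\ref{lem:lists}}\label{sec:process}

Fix the constants
\begin{gather*}
s=129,\qquad L=4s,\qquad K=16L,\qquad S=(K^2L+1)^{s-1},\\
T_3=1,\qquad T_a=S+1+KL(L+2)\,T_{a+1}\quad\text{for } a=2,1,0,
\end{gather*}
and put $C=T_0$. Since $2d<2k$, it remains to prove the following.

\begin{lemma}\label{lem:absolute}
If $|E|<2k$, then $w(F_j)<C$ for some $j$.
\end{lemma}

The bound of Lemma~\ref{lem:linear} depends on $|E|$ because a set may lose something in every direction. To avoid this, we retire an index that is high in many directions and use it as a helper in those directions. We also leave a direction unassigned if many indices are high in it. The unassigned directions are handled by the next lemma, which we prove in Section~\ref{sec:lists}.

\begin{lemma}\label{lem:lists}
Let $U\subseteq E$ and $\emptyset\neq J\subseteq[k]$ satisfy $|U|\leq 4|J|$, and let $\emptyset\neq G_j\subseteq F_j$ for $j\in J$. For each $e\in U$, let $\Lambda_e\subseteq[k]$ be a list of $L$ indices, and for each $i\in\Lambda_e$, let $y_{e,i}\in F_i$ satisfy $y_{e,i}>_eG_j$ for all $j\in J$. Assume that every index belongs to at most $K$ lists.

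Then there is $j\in J$ with the following property. For every $Q\subseteq[k]\setminus J$ with $|Q|\leq 1$, there are at most $S$ selections such that
\begin{itemize}
\item they use only elements of the sets $G_i$ and elements $y_{e,i}$, with $i\notin Q\cup\{j\}$;
\item each element of $G_j$ is covered in all directions of $U$ by one of them.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absolute}]
Suppose that $w(F_j)\geq T_0$ for all $j$.

\smallskip
\textit{The process.} Each index $j$ is either \textit{active} or \textit{retired}. It has sets $G_j\subseteq H_j\subseteq F_j$ and a set $O_j$ of directions that it \textit{owns}. A direction without an owner is \textit{open}. Each direction $e$ has a set $R_e$ of retired indices that have \textit{marked} it. Initially all indices are active, $G_j=H_j=F_j$, and all $O_j$ and $R_e$ are empty. Let $t_e(j)$ denote the $e$-highest element of the current set $H_j$.

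At any moment, we define a set $\Gamma_e$ of active indices for each direction $e$.
\begin{itemize}
\item If $e$ is open, list the active indices as $j_1,\dots,j_p$ so that $t_e(j_1)>_e\dots>_et_e(j_p)$. Then $\Gamma_e$ consists of the first $\min\{p,L-|R_e|\}$ of them. The \textit{windows} of $e$ are the sets
\[
\{b\in F: t_e(j_{a+1})<_eb\leq_et_e(j_a)\}\qquad\text{for } j_a\in\Gamma_e,
\]
where the first inequality is omitted if $a=p$.
\item If $e\in O_i$, then $\Gamma_e$ consists of the active indices $j\neq i$ with $t_e(j)>_eH_i$.
\end{itemize}
We perform the following two moves as long as possible, always preferring the first.
\begin{itemize}
\item \textbf{Capture.} Suppose that for some open $e$ there is a pair $(j,X)$ such that $j$ is active, $X\subseteq G_j$ lies in one window of $e$, and $w(X)\geq T_{|O_j|+1}$. Fix $e$, and choose such a pair with the $e$-lowest element $x$ of $X$ as high as possible. Put $G_j=H_j=X$ and add $e$ to $O_j$. Retire $j$ if now $|O_j|=3$. For every other active $i$, delete from $G_i$ all $b>_ex$.
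\item \textbf{Marking.} Suppose that an active $j$ belongs to $\Gamma_e$ for at least $K$ directions $e$. Choose exactly $K$ of them, add $j$ to the corresponding sets $R_e$, and retire $j$. For every chosen open direction $e$ and every other active $i$, delete from $G_i$ all $b>_et_e(j)$.
\end{itemize}
Each move assigns an owner to a direction or retires an index, so the process stops. We call the deletion of a non-empty set from $G_i$ in one of these moves a \textit{cut of $G_i$ in direction $e$}. Note that $G_j$ and $H_j$ only shrink, that $H_j$ changes only when $j$ captures, and that always $w(H_j)\geq T_{|O_j|}$.

\smallskip
\textit{Invariants.} The following hold throughout.
\begin{itemize}
\item[(i)] If $e\in O_i$, then $H_i>_eG_j$ for all active $j\neq i$.
\item[(ii)] Let $r\in R_e$. If $e$ is open, then $t_e(r)>_eG_j$ for all active $j$. If $e\in O_i$, then $t_e(r)>_eH_i$.
\item[(iii)] $|\Gamma_e|+|R_e|\leq L$.
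\item[(iv)] A cut of $G_i$ in direction $e$ removes a set with $w\leq L\,T_{|O_i|+1}$. After the cut, $i$ stays in $\Gamma_e$ until $i$ captures or retires.
\end{itemize}

Property (i) and the first part of (ii) are enforced by the deletions. For the second part of (ii), if $r$ marked $e$ after the capture of $e$, use the definition of $\Gamma_e$. If $r$ marked $e$ before the capture, use the first part and the inclusion $X\subseteq G_i$ at the capture.

For open $e$, property (iii) holds by definition. Suppose that $j$ captures $e$ with a set $X$, and let $i\neq j$ be active. If $t_e(i)<_ex$, then $i$ never belongs to $\Gamma_e$ afterwards. Since $X$ lies in one window,
\begin{equation}\label{eq:window}
\text{if } t_e(i)>_ex,\text{ then } t_e(i)>_eX \text{ and $i$ belonged to $\Gamma_e$ before the capture.}
\end{equation}
Hence $\Gamma_e\cup R_e$ stays inside the set that it was just before the capture. This proves (iii).

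We turn to (iv). The removed set lies in the union of the windows of $e$ before the move, and there are at most $L$ windows. Its part in each window has $w<T_{|O_i|+1}$. For a capture this follows from the choice of $x$, and for a marking it holds because no capture was possible. This gives the bound on $w$.

If the cut comes from a capture, then $t_e(i)>_eX$ by~\eqref{eq:window}, so $i\in\Gamma_e$ as long as $i$ is active and $H_i$ is unchanged. If the cut comes from a marking by $j$, then $t_e(i)>_et_e(j)$, so $i$ belonged to $\Gamma_e$ together with $j$. It stays there while $e$ is open. Indeed, the elements $t_e$ of the other indices only go down, and the quota $L-|R_e|$ drops by one only when another member of $\Gamma_e$ retires. If $e$ is later captured by $i'\neq i$, then $t_e(i)>_et_e(j)>_eH_{i'}$ by (ii), so again $i\in\Gamma_e$. This proves (iv).

\smallskip
\textit{The active sets remain large.} From now on, consider the final state. Let $j$ be active and put $a=|O_j|$. Since no marking is possible, $j$ belongs to fewer than $K$ sets $\Gamma_e$. By (iv), since the last capture by $j$ (or since the start), $G_j$ has been cut in fewer than $K$ directions. In each of them it has been cut at most $L+1$ times, because a direction is marked at most $L$ times and captured at most once.

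Let $G_j^*$ be obtained from $G_j$ by removing the windows of all open directions. The set $G_j$ meets a window of $e$ only if $j\in\Gamma_e$. Since no capture is possible, its part in any window has $w<T_{a+1}$. Therefore,
\begin{equation}\label{eq:large}
w(G_j^*)\geq T_a-K(L+1)L\,T_{a+1}-KL\,T_{a+1}=S+1 .
\end{equation}

\smallskip
\textit{Counting.} Let $U$ be the set of open directions. We divide the indices into four classes:
\begin{itemize}
\item $f$ indices that own three directions;
\item $m$ indices that were retired by a marking;
\item $g$ active indices that own two directions, neither of which is marked;
\item the set $J$ of all other active indices.
\end{itemize}
From $|U|+3f+2g\leq|E|<2k=2(f+m+g+|J|)$, we get
\begin{equation}\label{eq:count}
|U|+f<2(m+|J|).
\end{equation}
Hence the number of marked directions is at most
\[
|U|+3f+2m+2|J|\leq 8(m+|J|).
\]
There are $Km$ marks in total, and by (iii) each direction has at most $L$ of them. Thus $16Lm\leq 8L(m+|J|)$, that is, $m\leq|J|$. Now~\eqref{eq:count} gives $|U|<4|J|$. In particular, $J\neq\emptyset$.

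\smallskip
\textit{The contradiction.} For $e\in U$, put $\Lambda_e=\Gamma_e\cup R_e$ and $y_{e,i}=t_e(i)$. We check the hypotheses of Lemma~\ref{lem:lists} for the sets $G_j^*$, $j\in J$.

First, $|\Lambda_e|=L$. Otherwise $\Gamma_e$ contains all active indices, so the windows of $e$ contain every $G_j$ with $j\in J$, contrary to~\eqref{eq:large}. Next, $y_{e,i}>_eG_j^*$. For $i\in R_e$ this is (ii). For $i\in\Gamma_e$ it holds because $t_e(i)$ lies in a window, while $G_j^*$ lies below all windows of $e$. Finally, every index belongs to at most $K$ lists.

Let $j\in J$ be the index given by Lemma~\ref{lem:lists}. If $|O_j|=2$, then by the definition of $J$ there are $e'\in O_j$ and $r\in R_{e'}$, and we put $Q=\{r\}$. Otherwise, put $Q=\emptyset$. We enlarge each of the at most $S$ selections given by the lemma as follows.
\begin{itemize}
\item If $|O_j|=2$, add $t_{e'}(r)$. By (ii), it covers $H_j$ in direction $e'$.
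\item At most one direction $e''\in O_j$ remains. If there is one, add $t_{e''}(j)$.
\item For each index $i$ that is still not represented, add any element of $H_i$.
\end{itemize}
Each enlarged selection covers $G_j^*$ in the directions of $O_j$. It contains an element of every $H_i$, so by (i) it also covers $G_j^*$ in all directions owned by other indices. The open directions are handled by Lemma~\ref{lem:lists}. Hence $w(G_j^*)\leq S$, which contradicts~\eqref{eq:large}.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:lists}}\label{sec:lists}

We need the following consequence of Scarf's lemma. A \textit{fractional matching} in a hypergraph is an assignment $x$ of non-negative weights to the edges such that the total weight at each vertex is at most $1$. A vertex is \textit{saturated} if this total equals $1$.

\begin{theorem}[Aharoni and Fleiner \cite{AF}]\label{thm:AF}
Suppose that each vertex $v$ of a finite hypergraph with non-empty edges has a linear order $\prec_v$ on the edges containing it. Then there is a fractional matching $x$ such that every edge $a$ contains a vertex $v$ with $\sum_{a'\succeq_va}x(a')=1$.
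\end{theorem}

Such an $x$ is called \textit{stable}. In other words, every edge $a$ has a saturated vertex at which no edge of positive weight is worse than $a$. Parallel edges are allowed, as one sees by adding a private vertex to each edge.

The next lemma is a colorful relative of the theorem of Jiang, Munagala, and Wang~\cite{JMW} on approximately stable committees. Its proof follows their scheme of iterated rounding.

\begin{lemma}\label{lem:committee}
Let $U\subseteq E$, let $\emptyset\neq G_j\subseteq F_j$ for $j$ in a set $J\subseteq[k]$, and let $q\geq1$ be an integer. There is a selection $Y\subseteq\bigcup_{j\in J}G_j$ with $|Y|\leq 8|U|/q$ such that, whenever $G_j\cap Y=\emptyset$, each element of $G_j$ is covered by $Y$ in all but at most $q-1$ directions of $U$.
\end{lemma}

\begin{proof}
We use induction on $q$. The case $q=1$ is Lemma~\ref{lem:greedy}. For $q\geq2$, put $q_1=\lfloor q/2\rfloor+1$ and $q_2=\lceil q/2\rceil<q$. Then $q_1+q_2=q+1$ and $q_1,q_2\geq q/2$.

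Consider the hypergraph on the disjoint union of $U$ and $J$ that has an edge $(b,X)$, with vertex set $X\cup\{j\}$, for each $j\in J$, each $b\in G_j$, and each $X\subseteq U$ of size $q_1$. A vertex $e\in U$ prefers edges with $e$-higher $b$. All remaining comparisons are arbitrary. Let $x$ be a stable fractional matching. Its total weight is at most $|U|/q_1$.

Independently for each $j\in J$, pick at most one edge containing $j$, each edge $a$ with probability $x(a)$. Let $Y_1$ be the set of elements $b$ of the picked edges. Let $U_2$ be the set of saturated directions that lie in no picked edge. If $e$ is saturated and $x_j$ is the total weight of the edges containing both $e$ and $j$, then $\sum_jx_j=1$. So $e\in U_2$ with probability $\prod_j(1-x_j)\leq\exp(-1)<3/8$. Taking expectations, we find an outcome of positive probability with
\[
|Y_1|+\frac{8|U_2|}{q_2}\leq\frac{|U|}{q_1}+\frac{3|U|}{q_2}\leq\frac{8|U|}{q}.
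\]
Apply the induction hypothesis to $U_2$, $q_2$, and the sets $G_j$ missed by $Y_1$. Let $Y_2$ be the resulting selection, and put $Y=Y_1\cup Y_2$.

Let $b\in G_j$, where $G_j\cap Y=\emptyset$. Since $j$ picked no edge, it is not saturated. Call $e\in U$ \textit{exposed} if $e$ is not saturated or $e$ lies in an edge $(b',X')$ of positive weight with $b'<_eb$. At most $q_1-1$ directions are exposed, since for a set $X$ of $q_1$ exposed directions the edge $(b,X)$ would violate stability. In every direction that is neither exposed nor in $U_2$, the element $b$ is covered by $Y_1$. So $Y$ fails to cover $b$ in at most $(q_1-1)+(q_2-1)=q-1$ directions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
First we find $J'\subseteq J$ such that
\begin{equation}\label{eq:half}
|J'|\geq|J|/4\qquad\text{and}\qquad|\Lambda_e\setminus J'|\geq s\quad\text{for all } e\in U.
\end{equation}
Let $J_0$ contain each element of $J$ independently with probability $1/2$. Call a list \textit{bad} if fewer than $s=L/4$ of its members lie outside $J_0$. By Hoeffding's inequality, a given list is bad with probability at most $\exp(-L/8)$. Obtain $J'$ from $J_0$ by removing all members of bad lists. Then the second condition in~\eqref{eq:half} holds, and the expected size of $J'$ is at least
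\[
|J|/2-4|J|\,L\exp(-L/8)\geq|J|/4 .
\]
So some outcome satisfies~\eqref{eq:half}.

Apply Lemma~\ref{lem:committee} to the sets $G_j$, $j\in J'$, with $q=s$. The resulting selection $Y$ satisfies $|Y|\leq 8|U|/s\leq 128|J'|/129<|J'|$. Choose $j\in J'$ with $G_j\cap Y=\emptyset$. Each $b\in G_j$ is covered by $Y$ in all directions of $U$ outside a set $X_b$ of size at most $s-1$.

Let $Q$ be given. Call the indices outside $J'\cup Q$ \textit{helpers}. By~\eqref{eq:half}, every list contains at least $s-1$ helpers. A helper shares a list with fewer than $KL$ other helpers. So we can label the helpers by elements of $[KL]$ in such a way that helpers in a common list get different labels. Also, let each helper number the lists containing it by distinct elements of $[K]$.

A \textit{plan} is a function $\varphi$ from a set of at most $s-1$ labels to $[K]$. There are at most $(K^2L+1)^{s-1}=S$ plans. Given a plan $\varphi$, we enlarge $Y$ to a selection $Y_\varphi$ as follows. If a helper $i$ has a label $\lambda$ in the domain of $\varphi$, and $i$ gave the number $\varphi(\lambda)$ to a list $\Lambda_e$, then we add $y_{e,i}$. These selections satisfy the first requirement of the lemma.

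Let $b\in G_j$. Since the helpers in each list carry at least $s-1$ different labels, we can greedily choose helpers $i_e\in\Lambda_e$, for $e\in X_b$, with pairwise different labels. Let $\varphi$ send the label of $i_e$ to the number that $i_e$ gave to $\Lambda_e$. Then $Y_\varphi$ contains $y_{e,i_e}>_eb$ for every $e\in X_b$. Hence $Y_\varphi$ covers $b$ in all directions of $U$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:cover} and~\ref{thm:main}.

\subsection{Lower bounds}\label{sec:lower}

The first example is the standard one showing that $d$ colors do not suffice.

\begin{example}
Let $k\leq d$. For $j\in[k]$, let $\mathcal B_j$ consist of $m$ pairwise disjoint slabs of a cube, orthogonal to the $j$th axis. Let $P$ have $n$ points in the intersection of each transversal. Then $\tau_n'(\mathcal B_j|_P)\geq mn$ for every $j$. Since $m$ is arbitrary, $h(k,d,n)=\infty$.
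\end{example}

The next claim shows that Theorem~\ref{thm:sharp} does not extend to all $k\geq d+1$, even when the families are equal. It applies to $k=d+1$ for every $d\geq7$.

\begin{claim}\label{cl:three}
Let $k\leq(5d-3)/4$. There are a finite set $P\subset\mathbb R^d$ and a family $\mathcal B$ of boxes such that every $k$ or fewer boxes of $\mathcal B$ share a point of $P$, but no two points of $P$ pierce $\mathcal B$. In particular, $h(k,d,1)\geq3$.
\end{claim}

\begin{proof}
Let $u_1,\dots,u_d$ be the standard basis, and put $W=\{\pm u_1,\dots,\pm u_d\}$. The family $\mathcal B$ consists of the boxes
\begin{align*}
A_i&=\{x\in[-3,3]^d: x_i\leq0\}&&\text{for } i\in[d],\\
B_{u,v}&=\{x\in[-3,3]^d:\langle x,u\rangle\leq2,\ \langle x,v\rangle\leq1\}&&\text{for } u,v\in W.
\end{align*}
The set $P$ consists of the points $3u$ for $u\in W$, and the points
\[
p_{v,V}=2v+\sum_{i\in V}u_i,
\]
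where $v\in W$, $V\subseteq[d]$, $|V|>d/2$, and $u_i\neq\pm v$ for all $i\in V$.

Any two points of $P$ are missed by a common box. Indeed, $B_{u,v}$ misses $3u$, $3v$, and all points $p_{v,V}$. The points $p_{v,V}$ and $p_{v',V'}$ are both missed by $A_i$ for any $i\in V\cap V'$, and this intersection is non-empty.

Now choose $k$ boxes, allowing repetitions, and suppose that $a$ of them have the form $A_i$. Together they miss at most $a+2(k-a)=2k-a$ of the $2d$ points $3u$. So we may assume that $a\leq2k-2d\leq(d-3)/2$. Since $k<2d$, there is $v\in W$ that differs from $u_i$ for each chosen $A_i$, and from $v'$ for each chosen $B_{u',v'}$. Let $V$ be the set of all $i$ such that $A_i$ is not chosen and $u_i\neq\pm v$. Then $|V|\geq d-a-1>d/2$, and $p_{v,V}$ lies in all chosen boxes.
\end{proof}

\section{Quantitative Halman theorem for subfamilies of size $5d/3$}\label{sec:mono}

Here we apply Theorem~\ref{thm:AF} to a graph, where it amounts to Tan's theorem on stable partitions~\cite{Tan}. We also recall Balinski's theorem~\cite{Bal}: the support of an extreme point of the polytope of fractional matchings of a graph consists of vertex-disjoint edges and odd cycles. This remains true for multigraphs, since an extreme point cannot be positive on two parallel edges.

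\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Consider the multigraph on the set $E$ of $2d$ directions with an edge $(B,\{e,f\})$ for each $B\in\mathcal B$ and each pair of distinct directions $e,f$. A vertex $e$ prefers edges with $e$-higher $B$, with ties broken arbitrarily. Let $x$ be a stable fractional matching. On the smallest face of the polytope that contains $x$, saturated vertices stay saturated and zero weights stay zero. So all points of this face are stable, and we may assume that $x$ is an extreme point.

By stability, at most one vertex is not saturated. Hence the support of $x$ consists of disjoint edges and odd cycles on at least $2d-1$ vertices. It therefore contains a matching of size at least $\lceil(2d-1)/3\rceil\geq2\lfloor d/3\rfloor$. Choose two disjoint parts $M_1,M_2$ of this matching, each with $\lfloor d/3\rfloor$ edges.

For $t\in[2]$, let $Y_t$ consist of the boxes of the edges in $M_t$, together with the $e$-highest box of $\mathcal B$ for each direction $e$ not met by $M_t$. Then
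\[
|Y_t|\leq2d-\lfloor d/3\rfloor=\lceil5d/3\rceil,
\]
so $\bigcap Y_t$ contains at least $n$ points of $P$.

It remains to show that every $B\in\mathcal B$ is covered by $Y_1$ or $Y_2$. Suppose that $B$ is not covered by $Y_1$ in a direction $e$ and is not covered by $Y_2$ in a direction $f$. Then $e$ is met by $M_1$ and $f$ is met by $M_2$, so $e\neq f$. At each of its ends, the edge $(B,\{e,f\})$ is strictly better than an edge of positive weight. This contradicts stability.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:cover} applies to any property of boxes that is preserved by enlargement, as in~\cite{FJ}. For instance, if every transversal for $d+1$ families has an intersection of volume at least $1$, then there are at most $C$ boxes of volume at least $1$ such that each member of one of the families contains one of them. Moreover, Lemma~\ref{lem:absolute} concerns arbitrary linear orders. So the same holds, in any dimension, for intersections of translates of $D$ fixed half-spaces and more than $D/2$ colors.

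We have not tried to optimize $C$, and we expect its true value to be small. The best lower bound we know is $3$, from Claim~\ref{cl:three}.

\begin{problem}
Find the supremum of $h(d+1,d,n)/n$ over all $d$ and $n$.
\end{problem}

For a single family, Claim~\ref{cl:three} and Theorem~\ref{thm:mono} show that the subfamily size needed for the bound $2n$ to hold for all $n$ lies between roughly $5d/4$ and $5d/3$. In the colorful setting, we have proved the bound $2n$ only for $k\geq2d-1$.

\begin{problem}
Is there $c>0$ such that $h(k,d,n)\leq 2n$ whenever $k\geq(2-c)d$?
\end{problem}

\end{document}
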